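# Jordan extensions in every order, and the model problem for $m$-isometries and $a$-contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Hilbert space operator is $(2n-1)$-symmetric if and only if it is the restriction of $A+N$ to an invariant subspace, where $A=A^*$, $AN=NA$ and $N^n=0$. This solves Helton's extension problem in every order; the case $n=2$ is the theorem of Helton and Agler. We bound $\|N\|$ with the optimal dependence on $n$ and prove a version of infinite order. We also characterize the $m$-isometries that extend to a unitary plus a commuting nilpotent, and show that every invertible $m$-isometry does so up to similarity. In the opposite direction, we construct a 3-isometry, and an operator that is an $a$-contraction for every $a>1$, that have no Dirichlet-type model of any finite order, even up to similarity.

## 1. Introduction

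Operators are bounded and act on complex Hilbert spaces. A *part* of $J$ is an operator unitarily equivalent to the restriction of $J$ to a closed invariant subspace. For $T\in B(H)$ put $\mathcal L(X)=XT-T^*X$. The operator $T$ is *$m$-symmetric* if
$$\mathcal L^m(I)=\sum_{k=0}^m(-1)^k\binom mk T^{*k}T^{m-k}=0 .$$
For $a>0$ write $(1-t)^a=\sum\alpha_kt^k$, and suppose that $\sum|\alpha_k|T^{*k}T^k$ converges strongly. Then $T$ is an *$a$-contraction* if $\sum\alpha_kT^{*k}T^k\ge0$, and an *$a$-isometry* if this sum is zero. For an integer $m$, $T$ is an $m$-isometry exactly when $T^{*k}T^k$ is a polynomial in $k$ of degree less than $m$.

A *real Jordan operator of order $n$* is a sum $A+N$ with $A$ selfadjoint, $AN=NA$ and $N^n=0$. If $A$ is unitary instead, we speak of a *unitary Jordan operator*.

Abadias, Bello and Yakubovich [ABY] show that for $0<a<1$ every $a$-contraction is a part of $(B_a\otimes I)\oplus S$, with $B_a$ a weighted backward shift and $S$ an isometry. They identify the $a$-isometries with the $\lceil a\rceil$-isometries, and they leave open the problem of finding a model when $a>1$. That problem contains the much older one of finding models for $m$-isometries, whose counterparts on the real line are the $m$-symmetric operators.

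### Previous results

- Every part of a real Jordan operator of order $n$ is $(2n-1)$-symmetric. The converse problem goes back to Helton [H1, H2] and Ball–Helton [BH], who connected it with disconjugacy for differential equations. For $n=2$ the converse was proved by Helton under additional hypotheses and by Agler [Ag] in general; see the account in [MR]. For general $n$, Helton [H1] obtained Sobolev space representations under additional hypotheses, and the finite-dimensional case is in [AHS]. To my knowledge the problem was open for every $n\ge3$. For commuting pairs the converse fails already when $n=2$, by recent work of Evert and McCullough [EM].
- McCullough and Russo [MR] characterized the parts of unitary Jordan operators of order 2.
- Every 2-isometry is the direct sum of a unitary and the shift on a Dirichlet-type space with positive weight [Ri, Sh, Ol]. Agler and Stankus [AS] gave another model.
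- For $m\ge3$, Ghara, Gupta and Reza [GGR] obtained Dirichlet-type models with positive weights under additional operator inequalities. Rydhe [Ry] described cyclic $m$-isometries using distributions, which need not be positive.

### New results

**Theorem 1.** *Let $n\ge1$. An operator $T$ is $(2n-1)$-symmetric if and only if it is a part of a real Jordan operator $A+N$ of order $n$. One can arrange that $\sigma(A)=\sigma(T)$ and*
$$\|N\|\le\min\big\{4\|T\|,\ 41(2+\log n)\|\operatorname{Im}T\|\big\}.$$
*The factor $\log n$ is optimal up to a constant.*

In particular, for $x\in H$ and polynomials $f$,
$$\|f(T)x\|^2=\sum_{j,k<n}\int_{\sigma(T)} f^{(j)}\,\overline{f^{(k)}}\,d\mu_{jk},\qquad \mu_{jk}=\frac{\langle E(\cdot)N^jx,N^kx\rangle}{j!\,k!},$$
where $E$ is the spectral measure of $A$. So every cyclic $m$-symmetric operator is multiplication by the variable on a Sobolev space defined by a positive matrix measure.

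The mechanism behind Theorem 1 is orthogonality of spectral subspaces, and it also works in infinite order. Decomposable operators and their spectral subspaces $H(F)$ are recalled in §3.

**Theorem 2.** *For a decomposable operator $T$ with real spectrum, the following are equivalent.*

1. $\|\mathcal L^m(I)\|^{1/m}\to0$.
2. *$H(F)\perp H(G)$ for all disjoint closed intervals $F,G$.*
3. *$T$ is a part of $A+N$, with $A$ selfadjoint, $N$ quasinilpotent and $AN=NA$.*

For an $m$-isometry $T$, let $Q$ be the operator polynomial with $Q(k)=T^{*k}T^k$ for $k=0,1,\dots$

**Theorem 3.**

(a) *An operator $T$ is a part of a unitary Jordan operator of order $n$ if and only if it is a $(2n-1)$-isometry and, for some $c>0$,*
$$0\le Q(s+1)\le c^2Q(s)\qquad\text{for all }s\in\mathbb R.\tag{1}$$

(b) *Every invertible $m$-isometry is similar to a part of a unitary Jordan operator of order $\lceil m/2\rceil$. For $m\ge3$, similarity cannot be replaced by unitary equivalence.*

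By [ABY, Theorem 1.6], this gives a model up to similarity for all invertible $a$-isometries.

Let $\mathfrak J$ be the class of operators similar to a part of $C+N$, where $C$ is *any contraction* and $N$ is a nilpotent of any order commuting with $C$. This class is closed under finite direct sums. It contains all contractions, including $B_a\otimes I$ for $a\ge1$, and all invertible $m$-isometries. It also contains every bounded shift on a Dirichlet-type space of finite order with positive weights (Remark 6), hence all 2-isometries and the models of [GGR].

**Theorem 4.**

(a) *There is a 3-isometry $T$ with $\bigcap_kT^kH=\{0\}$ that is not in $\mathfrak J$.*

(b) *There is an operator $T\notin\mathfrak J$ with $\|T^k\|^2=O(k)$ that is an $a$-contraction for every $a>1$. Moreover, $T$ is not similar to a part of $J\oplus S$ for any $J\in\mathfrak J$, any $m$, and any $m$-isometry $S$.*

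Thus the Richter–Olofsson theorem has no extension with positive weights to all 3-isometries. Likewise, for no $a>1$ can a model for $a$-contractions be assembled from contractions, Dirichlet-type shifts and $m$-isometries. In particular, the question in [ABY, Remark 5.4] has a negative answer, even up to similarity.

## 2. Two lemmas

Fix $T\in B(H)$ and write $|X|^2=X^*X$. Given $A\in B(K)$ and $V\in B(H,K)$, put
$$\delta V=VT-AV.$$
The first lemma is in the spirit of Rota's model.

**Lemma 5.** *Let $1\le n\le\infty$, let $(c_j)_{j\ge1}$ be a bounded positive sequence, and put $\gamma_0=1$, $\gamma_j=c_1\cdots c_j$. Assume $\delta^nV=0$ if $n<\infty$, and $\sum\gamma_j^{-2}\|\delta^jV\|^2<\infty$ if $n=\infty$. Let $B$ act on $\ell^2(\{j:0\le j<n\})$ by $(By)_j=c_{j+1}y_{j+1}$, with $y_n=0$ if $n<\infty$. Then $Wx=(\gamma_j^{-1}(\delta^jV)x)_{0\le j<n}$ satisfies*
$$WT=(A\otimes I+I\otimes B)W,\qquad |W|^2=|V|^2+\sum_{j\ge1}\gamma_j^{-2}|\delta^jV|^2 .$$

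*Proof.* Use $(\delta^jV)T=A\,\delta^jV+\delta^{j+1}V$. ∎

**Remark 6.** Suppose that $T=M_z$ is bounded on a space of vector-valued analytic functions with
$$\|f\|^2\asymp\sum_{j,k<n}\int_{\overline{\mathbb D}}\langle d\mu_{kj}f^{(j)},f^{(k)}\rangle,$$
where $\mu=(\mu_{kj})$ is a positive operator-valued measure. Put $Vf=(f^{(j)})_{j<n}\in L^2(\mu)$, and let $A$ be multiplication by $z$ on $L^2(\mu)$. Then $(\delta V)f=(jf^{(j-1)})_{j<n}$, and iteration gives $\delta^nV=0$. Since $V$ is bounded below and $A$ is a contraction, Lemma 5 shows that $T\in\mathfrak J$.

The extra terms in $|W|^2$ mean that Lemma 5 alone gives only similarity. The next lemma removes them.

**Lemma 7.** *Let $\mathcal P$ be a convex cone of positive operators on $H$ containing $0$ and $I$. Write $R\preceq R'$ if $R'-R\in\mathcal P$. Suppose that whenever $0\preceq R\preceq I$, there are operators $J_R$ and $W_R$ with*
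$$W_RT=J_RW_R,\qquad 0\preceq|W_R|^2-R\preceq\tfrac13I,$$
*and that $\sup_R\|J_R\|<\infty$. Then $T$ is a part of a countable direct sum of operators $J_R$.*

*Proof.* Define $R_0=I$, $W_k=W_{R_k}$ and
$$R_{k+1}=I-3\big(|W_k|^2-R_k\big).$$
By induction $0\preceq R_k\preceq I$, so the recursion is well defined and $\|R_k\|\le1$. Since $|W_k|^2=R_k-\frac13R_{k+1}+\frac13I$, telescoping gives
$$\sum_{k\ge0}3^{-k}|W_k|^2=R_0+\tfrac12I=\tfrac32I .$$
Hence $x\mapsto(\sqrt{2\cdot3^{-k-1}}\,W_kx)_{k\ge0}$ is an isometry. It intertwines $T$ with $\bigoplus_kJ_{R_k}$. ∎

## 3. Real spectrum: proofs of Theorems 1 and 2

We use the following standard facts [CF; LN, Chapter 1]. A decomposable operator $T$ has closed invariant subspaces $H(F)$, indexed by closed sets and increasing with $F$, such that

- $H(\emptyset)=\{0\}$, $H(F)=H(F\cap\sigma(T))$ and $\sigma(T|H(F))\subset F$;
- $H=H(F_1)+\dots+H(F_p)$ whenever the interiors of $F_1,\dots,F_p$ cover $\sigma(T)$.

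When $\sigma(T)\subset\mathbb R$, we may take the sets and their interiors in $\mathbb R$. If $\|e^{isT}\|$ grows at most polynomially for real $s$, then $T$ has real spectrum and a $C^\infty$ functional calculus, and is therefore decomposable.

Let $T$ be decomposable with real spectrum. Call $R\in B(H)$ *local* if $\langle Rx,y\rangle=0$ whenever $x\in H(F)$, $y\in H(G)$ and $F,G$ are disjoint closed intervals. The local operators form a norm-closed linear space. In this section $\mathcal P$ is the cone of positive local operators.

The next construction follows the classical idea of triangular representation along a chain of invariant subspaces [GK].

**Lemma 8.** *There is a positive sequence $\varepsilon_j\downarrow0$, depending only on $T$, with the following property. For each $R\in\mathcal P$ there are a selfadjoint $A\in B(K)$ with $\sigma(A)\subset\sigma(T)$ and an operator $V\in B(H,K)$ such that*
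$$|V|^2=R,\qquad |\delta^jV|^2\in\mathcal P,\qquad\|\delta^jV\|\le\varepsilon_j^{\,j}\|V\|\quad(j\ge1).$$

*Proof.* Take $V=R^{1/2}$ and $K=\overline{VH}$. Let $E_t$ be the orthogonal projection of $K$ onto
$$\bigcap_{u>t}\overline{V\,H((-\infty,u])}.$$
This family is increasing, right-continuous, and locally constant off $\sigma(T)$. It equals $0$ to the left of $\sigma(T)$ and $I$ to the right. So $A=\int t\,dE_t$ is selfadjoint and $\sigma(A)\subset\sigma(T)$.

Let $x\in H([a,b])$. Then $Vx\in E_bK$. Since $R$ is local, $Vx\perp VH((-\infty,u])$ for all $u<a$, so $Vx\perp E_tK$ for all $t<a$. Thus
$$V\,H([a,b])\subset\mathbf 1_{[a,b]}(A)K.\tag{2}$$
The spaces $H([a,b])$ and $\mathbf 1_{[a,b]}(A)K$ are invariant under $T$ and $A$ respectively. Hence (2) also holds with $\delta^jV$ in place of $V$, and $|\delta^jV|^2$ is local.

Given $\varepsilon>0$, cover $\sigma(T)$ by the interiors of finitely many intervals $F_i=[t_i-\varepsilon,t_i+\varepsilon]$. By the open mapping theorem, each $x\in H$ is a sum $\sum x_i$ with $x_i\in H(F_i)$ and $\sum\|x_i\|\le C\|x\|$. By the spectral radius formula, $\|(T-t_i)^kx_i\|\le C(2\varepsilon)^k\|x_i\|$. Here $C$ depends only on $T$ and $\varepsilon$. Now
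$$(\delta^jV)x_i=\sum_{k=0}^j\binom jk(t_i-A)^{j-k}\,V\,(T-t_i)^kx_i ,$$
so (2) gives $\|\delta^jV\|\le C^2(3\varepsilon)^j\|V\|$. As $\varepsilon$ is arbitrary and $C$ is independent of $R$, the required sequence exists. ∎

### Proof of Theorem 2

(3)⇒(1). Since $A$ commutes with $N$ and $N^*$, the operator $\mathcal L^m(I)$ is the compression to $H$ of
$$\sum_{k=0}^m(-1)^k\binom mkN^{*k}N^{m-k}.\tag{3}$$
The map $X\mapsto XN-N^*X$ is a difference of commuting quasinilpotent maps, so it is quasinilpotent. This gives condition 1.

(1)⇒(2). Put $T_F=T|H(F)$, $T_G=T|H(G)$ and $Y=P_{H(G)}|H(F)$. The spectra of $T_F$ and $T_G^*$ are disjoint, so $\Lambda(X)=XT_F-T_G^*X$ is invertible by the Sylvester–Rosenblum theorem. Also $\Lambda^m(Y)=P_{H(G)}\mathcal L^m(I)|H(F)$. Therefore
$$\|Y\|\le\|\Lambda^{-1}\|^m\|\mathcal L^m(I)\|\to0.$$

(2)⇒(3). Condition 2 says that $I\in\mathcal P$. Given $0\preceq R\preceq I$, take $A,V$ from Lemma 8, and apply Lemma 5 with $n=\infty$ and $c_j=2\varepsilon_j$. Then $\gamma_j\ge(2\varepsilon_j)^j$. So $|W|^2-R$ is positive and local, with norm at most $\sum_{j\ge1}4^{-j}=\frac13$.

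The shift $B$ does not depend on $R$, and it is quasinilpotent because its weights tend to zero. By Lemma 7, $T$ is a part of $\widetilde A\otimes I+I\otimes B$, where $\widetilde A$ is a direct sum of the selfadjoint operators $A$. ∎

For the bound on $N$ we need a Markov-type inequality for an exponential weight (compare [NT]).

**Lemma 9.** *If $p$ is a polynomial of degree at most $n$, where $n\ge1$, and $|p(s)|\le e^{|s|}$ on $\mathbb R$, then $|p'(0)|\le e^3(2+\log n)$.*

*Proof.* Chebyshev's inequality for $[-n,n]$ gives $|p(s)|\le e^n(2|s|/n)^n$ for real $|s|\ge n$. Hence
$$\log|p(s)|\le\omega(s):=2\min\{|s|,\sqrt{n|s|}\}\qquad(s\in\mathbb R).$$
The function $\omega$ is subadditive, so Poisson majorization gives
$$\log|p(x+iy)|\le\omega(x)+\frac2\pi\int_0^\infty\frac{|y|\,\omega(t)}{t^2+y^2}\,dt\le2|x|+\frac2\pi\big(1+|y|(4+2\log n)\big).$$
In the last step we split the integral at $t=1$. The right side is less than $3$ when $|x+iy|\le(2+\log n)^{-1}$. Apply Cauchy's estimate. ∎

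### Proof of Theorem 1

If $N^n=0$, the sum (3) vanishes for $m=2n-1$. This proves the "if" direction.

Let $T$ be $(2n-1)$-symmetric. We may assume $b=\|\operatorname{Im}T\|>0$. For real $s$,
$$|e^{isT}|^2=\sum_{k\le2n-2}\frac{(is)^k}{k!}\mathcal L^k(I),$$
so $\|e^{isT}\|=O(|s|^{n-1})$. Thus $T$ is decomposable with real spectrum, and $I\in\mathcal P$ by Theorem 2.

Given $0\preceq R\preceq I$, take $A,V$ from Lemma 8. The entire function
$$e^{-isA}Ve^{isT}=\sum_{j\ge0}\frac{(is)^j}{j!}\,\delta^jV$$
has exponential type zero and is $O(|s|^{n-1})$ on $\mathbb R$. Subtract its Taylor polynomial of degree $n-1$ and divide by $s^n$. The result has exponential type zero and tends to zero along $\mathbb R$, so it vanishes by the Phragmén–Lindelöf theorem. Hence $\delta^nV=0$.

For $X=\delta^jV$, the function $e^{-isA}Xe^{isT}$ is therefore a polynomial of degree less than $n$. Its derivative at $0$ is $i\,\delta X$, and its norm is at most $e^{b|s|}\|X\|$ on $\mathbb R$. Apply Lemma 9 to its matrix coefficients after rescaling $s$. Together with $\|A\|\le\|T\|$, this gives
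$$\|\delta X\|\le\kappa\|X\|,\qquad\kappa=\min\{2\|T\|,\ e^3(2+\log n)b\}.$$
So $\|\delta^jV\|\le\kappa^j$.

Apply Lemma 5 with this $n$ and $c_j=2\kappa$. Then $|W|^2-R$ is positive, local, and of norm at most $\frac13$. Lemma 7 makes $T$ a part of $J=\widetilde A\otimes I+I\otimes B$, where $\widetilde A$ is selfadjoint, $\sigma(\widetilde A)\subset\sigma(T)$, $B^n=0$ and $\|B\|\le2\kappa$. Since $2e^3<41$, this is the stated bound. As $\sigma(T)$ is real, it consists of approximate eigenvalues, so $\sigma(T)\subset\sigma(J)=\sigma(\widetilde A)$.

For optimality, let $T$ be the $n\times n$ matrix with entries $1/(k-j)$ for $k>j$ and zero otherwise. Then $T^n=0$, so $T$ is $(2n-1)$-symmetric. Hilbert's inequality gives $\|\operatorname{Im}T\|\le\pi/2$. Testing on a constant vector gives $\|T\|\ge\log n-1$.

Let $J=A+N$ be any real Jordan extension of $T$, with $N^l=0$. For $x\in H$ we have $A^{n+l}x=(J-N)^{n+l}x=0$. Hence $Ax=0$ and $Nx=Tx$, so $\|N\|\ge\log n-1$. ∎

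## 4. $m$-isometries: proof of Theorem 3

Fix $T$ and $n$. In this section $\mathcal P$ consists of those $R$ for which there is an operator polynomial $R(s)$, of degree at most $2n-2$, with
$$R(k)=T^{*k}RT^k\quad(k=0,1,\dots),\qquad R(s)\ge0\quad(s\in\mathbb R).$$
This polynomial is unique, depends linearly on $R$, and satisfies $T^*R(s)T=R(s+1)$.

As in [MR], we use the operator Fejér–Riesz theorem [RR, Chapter 6]: an operator polynomial of degree at most $2n-2$ that is positive on $\mathbb R$ equals $|P(s)|^2$ on $\mathbb R$ for some operator polynomial $P$ of degree less than $n$. We need a factor that is compatible with $T$.

**Lemma 10.** *For $R\in\mathcal P$ there are a unitary $U\in B(K)$ and a $B(H,K)$-valued polynomial $P$ of degree less than $n$ such that*
$$|P(s)|^2=R(s),\qquad P(s)T=UP(s+1)\qquad(s\in\mathbb R).$$

*Proof.* Let $\mathcal G$ be the set of kernels $G(s,t)=\sum_{j,k<n}s^jt^kG_{jk}$ with $(G_{jk})\ge0$ in $B(H^n)$ and $G(s,s)=R(s)$. These are exactly the kernels $P(s)^*P(t)$ with $\deg P<n$ and $|P(s)|^2=R(s)$.

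The set $\mathcal G$ is convex, and nonempty by the Fejér–Riesz theorem. The inequality $\|G(s,t)\|^2\le\|R(s)\|\|R(t)\|$ bounds the coefficients $G_{jk}$. So $\mathcal G$ is compact in the weak operator topology on coefficients.

The continuous affine map $G(s,t)\mapsto T^*G(s-1,t-1)T$ sends $\mathcal G$ into itself. By the Markov–Kakutani theorem it has a fixed point $P(s)^*P(t)$. The fixed point equation says that $P(s+1)x\mapsto P(s)Tx$ preserves inner products. It therefore defines an isometry on the closed span of the vectors $P(s)x$. Let $U$ be a unitary extension of this isometry. ∎

**Proof of (a).** Suppose $T$ is a part of $U+N$ with $N^n=0$. Write $U+N=Ue^Z$, where $Z=\log(I+U^*N)$ commutes with $U$ and $Z^n=0$. Then $\|T^kx\|^2=\|e^{kZ}x\|^2$ is a polynomial in $k$ of degree at most $2n-2$. So $T$ is a $(2n-1)$-isometry, and $\langle Q(s)x,x\rangle=\|e^{sZ}x\|^2$ for all real $s$. This gives (1) with $c=\|e^Z\|$.

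Conversely, let $T$ be a $(2n-1)$-isometry satisfying (1). Then $I\in\mathcal P$. Given $0\preceq R\preceq I$, take $U,P$ from Lemma 10, and put $A=U$ and $V=P(0)$. Write $\Delta P(s)=P(s+1)-P(s)$. Then
$$\Delta^jP(s)\,T=U\,\Delta^jP(s+1),\qquad\delta^jV=U^j\Delta^jP(0).$$
In particular $\delta^nV=0$. Also $|\delta^jV|^2\in\mathcal P$, with associated polynomial $|\Delta^jP(s)|^2$. Since $R(s)\le Q(s)$ on $\mathbb R$, inequality (1) gives
$$\|\Delta^jP(s)x\|\le\sum_{k=0}^j\binom jk\|P(s+k)x\|\le(1+c)^j\langle Q(s)x,x\rangle^{1/2}.$$
That is, $|\delta^jV|^2\preceq(1+c)^{2j}I$. Lemma 5 with $c_j=2(1+c)$ now gives $0\preceq|W|^2-R\preceq\frac13I$, and Lemma 7 completes the proof. ∎

**Proof of (b).** Let $n=\lceil m/2\rceil$. Since $T$ is invertible and $T^*Q(s)T=Q(s+1)$, we have $Q(k)=T^{*k}T^k\ge0$ for all $k\in\mathbb Z$. A nonzero polynomial that is nonnegative on $\mathbb Z$ has even degree, so $\deg Q\le2n-2$.

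If the integer $L$ is large enough, every scalar polynomial $p$ of degree at most $2n-2$ satisfies
$$\sum_{|k|\le L}|p(k+s)-p(k)|\le\frac12\sum_{|k|\le L}|p(k)|\qquad(0\le s\le2).\tag{4}$$
Indeed, put $g(t)=p(Lt)$ and normalize so that $\int_{-1}^1|g|=1$. These $g$ form a compact set of polynomials. After division by $L$, the left side of (4) tends to $0$ and the right side to $\frac12$, uniformly in $g$ and $s$.

Put $R(s)=\sum_{|k|\le L}Q(s+k)$ and $R=R(0)\ge I$. Applying (4) to $p(s)=\langle Q(s)x,x\rangle$ gives $\frac12R\le R(s)\le\frac32R$ on $[0,2]$. Hence $0\le R(s+1)\le3R(s)$ on $[0,1]$. Conjugating by $T^k$, $k\in\mathbb Z$, extends this to all real $s$. So $T$ satisfies the conditions of (a) for the equivalent inner product $\langle R\,\cdot,\cdot\rangle$.

Finally, let $Te_k=e_{k+1}$, where $(e_k)_{k\in\mathbb Z}$ is an orthogonal basis with $\|e_k\|^2=(3k-1)(3k-2)$. This is an invertible 3-isometry with $\langle Q(\frac12)e_0,e_0\rangle<0$. By (a), it is not a part of any unitary Jordan operator. ∎

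## 5. Proof of Theorem 4

We encode a positive differential form of high order on a strip as a first-order system, using a penalty term. A model in $\mathfrak J$ would limit the order to which the symbol of this form can vanish, and our symbols will exceed that limit.

### Step 1. Setting

Let $\Sigma=\{u=x+iy:|y|<\frac12\}$ and $\varphi(u)=\tanh(\pi u/2)$. Then $\varphi$ maps $\Sigma$ conformally onto $\mathbb D$, with $|\varphi|=1$ on $\partial\Sigma$ and $|\varphi'|\le\pi$ on $\overline\Sigma$. Its inverse is $\psi(z)=\frac1\pi\log\frac{1+z}{1-z}$.

Let $\mathcal X$ be the space of functions holomorphic on $\Sigma$ and smooth on $\overline\Sigma$ which, together with all their derivatives, are $O(e^{-c|x|})$ for every $c$. For $g\in\mathcal X$, the function $\tilde g=g\circ\psi$ is smooth on $\overline{\mathbb D}$ and vanishes to infinite order at $\pm1$.

We treat both parts of the theorem together. In case (a), let $\nu$ be arc length on $\partial\Sigma$. In case (b), let $\nu$ be area measure on $\Sigma$. Writing $g(u)=(2\pi)^{-1/2}\int\hat g(\tau)e^{-i\tau u}d\tau$, Plancherel's theorem gives
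$$\int_{\mathbb R\pm i/2}|g|^2dx=\int|\hat g|^2e^{\pm\tau}d\tau,\qquad\int|g|^2d\nu=\int|\hat g|^2\lambda(\tau)\,d\tau .$$
Here $\lambda(\tau)=2\cosh\tau$ in case (a) and $\lambda(\tau)=\tau^{-1}\sinh\tau$ in case (b). In both cases $(1+|\tau|)\lambda(\tau)/\cosh\tau$ is bounded below by a positive constant.

### Step 2. A positive symbol with a zero of high order

For an integer $r\ge1$ put
$$w(\tau)=\tau^{4r}\int_{-1}^1(1-\theta)^{2r}(1+\theta)^{2r-1}e^{\theta\tau}\,d\theta .$$
Then $w\ge0$ on $\mathbb R$, $w(1)>0$, and $w(\tau)=O(\tau^{4r})$ as $\tau\to0$. Integrate by parts repeatedly. Only the derivatives of the polynomial weight of orders $2r-1,\dots,4r-1$ contribute boundary terms, so
$$w(\tau)=e^\tau p_+(\tau)+e^{-\tau}p_-(\tau)$$
with real polynomials $p_\pm$ of degree at most $2r$.

Let $v(\tau)=(1,\tau,\dots,\tau^r)\in\mathbb C^{r+1}$. Choose constant real symmetric matrices $P_\pm$ with $\langle P_\pm v(\tau),v(\tau)\rangle=p_\pm(\tau)$. Define $d(\tau):\mathbb C^{r+1}\to\mathbb C^r$ by $d(\tau)\xi=(\tau\xi_j-\xi_{j+1})_{0\le j<r}$. Its kernel is $\mathbb Cv(\tau)$. We need a uniform version of Finsler's lemma.

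**Claim.** *For every $\epsilon>0$ there is $M>0$ such that, for all real $\tau$,*
$$e^\tau P_++e^{-\tau}P_-+2\epsilon\cosh\tau\,I+M\lambda(\tau)\,d(\tau)^*d(\tau)\ge0.\tag{5}$$

Suppose not. Then for each $M=k\in\mathbb N$, (5) fails at some $\tau_k$ on some unit vector $\xi^{(k)}$. Pass to a subsequence along which $\tau_k\to\tau\in[-\infty,\infty]$ and $\xi^{(k)}\to\xi$. The matrices $(e^{\tau_k}P_++e^{-\tau_k}P_-)/(2\cosh\tau_k)$ then converge to some $P$. Dividing the failed inequalities by $2\cosh\tau_k$ gives
$$\langle P\xi,\xi\rangle\le-\epsilon,\qquad\frac{|d(\tau_k)\xi^{(k)}|^2}{1+|\tau_k|}\to0 .$$
If $\tau$ is finite, then $\xi\in\mathbb Cv(\tau)$. If $\tau$ is infinite, then $\xi_j=0$ for $j<r$. In either case $\xi$ is a unimodular multiple of $\lim v(\tau_k)/|v(\tau_k)|$. Therefore
$$\langle P\xi,\xi\rangle=\lim_k\frac{w(\tau_k)}{2\cosh\tau_k\,|v(\tau_k)|^2}\ge0,$$
a contradiction. This proves the claim.

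### Step 3. The operators

Fix $r$, $\epsilon$ and $M$ as in the claim. For $f=(f_0,\dots,f_r)\in\mathcal X^{r+1}$ put $Df=(if_j'-f_{j+1})_{0\le j<r}$, so that $\widehat{Df}(\tau)=d(\tau)\hat f(\tau)$. Define
$$\|f\|^2=\sum_\pm\int_{\mathbb R\pm i/2}\langle(P_\pm+2\epsilon I)f,f\rangle\,dx+2M\int|Df|^2d\nu+M\int_{\partial\Sigma}|f|^2|\varphi'|\,dx .\tag{6}$$
By (5) and Plancherel's theorem,
$$\|f\|^2\ge\epsilon\int_{\partial\Sigma}|f|^2dx+M\int|Df|^2d\nu+M\int_{\partial\Sigma}|f|^2|\varphi'|\,dx.\tag{7}$$
So $\|f\|^2$ is equivalent to $\int_{\partial\Sigma}|f|^2dx+\int|Df|^2d\nu$. The completion $H_{r,\epsilon}$ of $\mathcal X^{r+1}$ is therefore a Hilbert space of holomorphic functions on $\Sigma$. Let $T_{r,\epsilon}$ be multiplication by $\varphi$.

*Growth.* Put $\beta=2$ in case (a) and $\beta=1$ in case (b). For $k\ge1$,
$$\int|(\varphi^k)'|^2|f|^2d\nu\le\pi k^\beta\int_{\partial\Sigma}|f|^2|\varphi'|\,dx.\tag{8}$$
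In case (a) this follows from $|\varphi'|\le\pi$. In case (b) write $f\circ\psi=\sum a_lz^l$. The left side is then $\pi k^2\sum|a_l|^2/(k+l)$, and the integral on the right is $2\pi\sum|a_l|^2$.

Replacing $f$ by $\varphi^kf$ changes only the middle term of (6), and
$$D(\varphi^kf)=\varphi^kDf+i(\varphi^k)'(f_0,\dots,f_{r-1}).\tag{9}$$
So (7) and (8) give
$$\|T_{r,\epsilon}^k\|^2\le3+4\pi k^\beta,$$
uniformly in $r$ and $\epsilon$. The same bound holds for
$$T=\bigoplus_{r,p\ge1}T_{r,1/p}\quad\text{on}\quad H=\bigoplus_{r,p\ge1}H_{r,1/p}.$$
Since $\varphi(0)=0$, we have $\bigcap_kT^kH=\{0\}$.

*In case (a), $T$ is a 3-isometry.* By (9), on $\partial\Sigma$ we have
$$|D(\varphi^kf)|=|Df+ik(\varphi'/\varphi)(f_0,\dots,f_{r-1})|.$$
So $\|\varphi^kf\|^2$ is a polynomial in $k$ of degree at most 2.

*In case (b), $T$ is an $a$-contraction for every $a>1$.* Fix $j<r$ and write
$$if_j\circ\psi=\sum_{l\ge0}a_lz^l,\qquad(f_{j+1}\circ\psi)\psi'=\sum_{l\ge1}b_lz^{l-1}.$$
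Both coefficient sequences decrease rapidly. Changing variables to $\mathbb D$ gives
$$\int|i(\varphi^kf_j)'-\varphi^kf_{j+1}|^2d\nu=\pi k|a_0|^2+\pi\sum_{l\ge1}\frac{|(k+l)a_l-b_l|^2}{k+l}.$$
This is an affine function of $k$ plus $\pi\sum|b_l|^2/(k+l)$. Hence
$$\|\varphi^kf\|^2=c_0+c_1k+\int_0^1t^k\,d\mu(t)$$
for constants $c_0,c_1$ and a finite positive measure $\mu$.

For $a>1$, the coefficients of $(1-t)^a$ satisfy $\sum(1+k)|\alpha_k|<\infty$ and $\sum\alpha_k=\sum k\alpha_k=0$. Thus $\sum|\alpha_k|\|T^k\|^2<\infty$, and
$$\sum_k\alpha_k\|\varphi^kf\|^2=\int_0^1(1-t)^a\,d\mu(t)\ge0 .$$
By density, $T$ is an $a$-contraction.

### Step 4. $T$ is not in $\mathfrak J$

Suppose that $XT=(C+N)X$, where $\|C\|\le1$, $CN=NC$, $N^n=0$, and $\|f\|\le\|Xf\|\le\kappa\|f\|$ for all $f\in H$. We work in a summand $H_{r,\epsilon}$ with $r=n$ and $\epsilon=1/p$.

For $g\in\mathcal X$ and $f\in\mathcal X^{n+1}$,
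$$X(gf)=\sum_{k<n}\frac1{k!}\,\tilde g^{(k)}(C)\,N^kXf,\tag{10}$$
where we use the disc algebra functional calculus of $C$. Indeed, the same formula holds for polynomials in $\varphi$ by Taylor's formula, and the Taylor series of $\tilde g$ converges uniformly on $\overline{\mathbb D}$ with all derivatives.

Let $\chi(u)=e^{-u^2/L^2}$, and choose $\eta_L>0$ with $\int_{\mathbb R}|\eta_L\chi^2|^2dx=1$. For real $\tau$ put
$$f_\tau(u)=\eta_L\,\chi(u)^2e^{-i\tau u}\,v(\tau).$$
Since $d(\tau)v(\tau)=0$, the middle term of (6) for $f_\tau$ is $O(L^{-2})$. Since $\varphi'$ is integrable on $\partial\Sigma$, the last term is $O(L^{-1})$. Computing the first term gives
$$\lim_{L\to\infty}\|f_\tau\|^2=w(\tau)+4\epsilon\cosh\tau\,|v(\tau)|^2.\tag{11}$$

Let $e_0,\dots,e_n$ be the standard basis of $\mathbb C^{n+1}$, and put $y_l=X(\eta_L\chi e_l)$. By (10),
$$Xf_\tau=\sum_{k<n}\sum_{l\le n}F_{\tau,k,l}(C)\,N^ky_l,\qquad F_{\tau,k,l}=\frac{\tau^l}{k!}\big(\tilde\chi\,e^{-i\tau\psi}\big)^{(k)}.$$
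For fixed $z\in\mathbb D$, the function $\tau\mapsto e^{i\tau\psi(z)}F_{\tau,k,l}(z)$ is a polynomial of degree at most $k+l\le2n-1$.

Take $0<h<1/(2n)$ and the $2n$ nodes $\tau_j=jh$, $0\le j\le2n-1$. Lagrange interpolation at the point $\tau=1$ gives
$$F_{1,k,l}=\sum_j\ell_j\,G_j\,F_{\tau_j,k,l},\qquad\ell_j=\prod_{q\ne j}\frac{1-\tau_q}{\tau_j-\tau_q},\qquad G_j=e^{-i(1-\tau_j)\psi}.$$
Neither $\ell_j$ nor $G_j$ depends on $k$ or $l$.

Each $G_j$ is holomorphic on $\mathbb D$, bounded by $e^{1/2}<2$, and continuous on $\overline{\mathbb D}\setminus\{\pm1\}$. The functions $F_{\tau,k,l}$ vanish at $\pm1$. So $G_j(\rho z)F_{\tau_j,k,l}(z)\to G_j(z)F_{\tau_j,k,l}(z)$ uniformly as $\rho\uparrow1$. Consequently
$$Xf_1=\lim_{\rho\uparrow1}\sum_j\ell_j\,G_j(\rho C)\,Xf_{\tau_j},$$
and von Neumann's inequality gives
$$\|f_1\|\le2\kappa\sum_j|\ell_j|\,\|f_{\tau_j}\| .$$
The constants here do not depend on $L$ or $\epsilon$. Let $L\to\infty$ using (11), and then let $\epsilon=1/p\to0$. We obtain
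$$\sqrt{w(1)}\le2\kappa\sum_{j=0}^{2n-1}|\ell_j|\sqrt{w(jh)} .$$
As $h\to0$ we have $\ell_j=O(h^{1-2n})$ and $\sqrt{w(jh)}=O(h^{2n})$. The right side therefore tends to zero, contradicting $w(1)>0$. So $T\notin\mathfrak J$ in both cases.

### Step 5. The last assertion of (b)

Suppose that $(X_1,X_2)$ is bounded below and intertwines $T$ with $J\oplus S$, where $J\in\mathfrak J$ and $S$ is an $m$-isometry. For each $f\in H$, the sequence $\|S^kX_2f\|^2=\|X_2T^kf\|^2$ is a polynomial in $k$ and is $O(k)$. Hence the restriction of $S$ to $\overline{X_2H}$ is a 2-isometry. It belongs to $\mathfrak J$ by [Ri, Sh, Ol] and Remark 6. Then $T\in\mathfrak J$, contradicting Step 4. ∎
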